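\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cS{\mathcal{S}}

\begin{document}

\title[Common hypercyclic functions on $\C^N$]{Common hypercyclic functions for translations\\ and affine automorphisms of $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Costakis--Sambarino theorem in every dimension: there is an entire function on $\C^N$ which is hypercyclic for all the translations by non-zero vectors of $\C^N$.
It can even be chosen frequently hypercyclic for all the affine automorphisms without fixed points whose linear part is similar to a unitary matrix, and the non-zero multiples of these composition operators share a residual set of hypercyclic vectors.
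The class is optimal: the affine conjugates of any other affine automorphism have no common hypercyclic function.
\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be a continuous linear operator on a Fr\'echet space $X$. A vector $x$ is {\it hypercyclic} for $T$ if the sequence $(T^nx)_n$ is dense in $X$. When $T$ has such vectors, they form a dense $G_\delta$ set. Hence countably many hypercyclic operators always have a {\it common hypercyclic vector}. For uncountable families this may fail, and the answer tends to depend on the number of parameters in the family (see \cite[Chapter 7]{BayMat09}).

The basic example is given by the translations $\tau_af(z)=f(z+a)$, $a\ne0$, which are hypercyclic on $H(\C)$ by a theorem of Birkhoff \cite{Bir29}. Costakis and Sambarino \cite{CosSam04} proved that a single entire function is hypercyclic for all of them, and Shkarin \cite{Shk10} extended their result to the multiples $\lambda\tau_a$, $\lambda\neq0$. Since the translations in a fixed real direction have the same hypercyclic vectors \cite{ConMulPer07}, the difficulty lies in the set of directions, which in this case is a circle.

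In $\C^N$ the directions form a sphere of dimension $2N-1$. Bayart \cite{Bay16} developed methods for families with many parameters, and obtained a common hypercyclic vector in $H(\C^N)$ for the \emph{real} translations $\tau_a$, $a\in\R^N\setminus\{0\}$. For complex translations there is an additional obstacle. One has to approximate on many compact sets placed in all directions, and in several variables the union of three disjoint compact convex sets can already fail to be polynomially convex \cite{Kal65}. As far as we know, the following problem has remained open for every $N\ge2$.
\begin{quote}
\emph{Is there an entire function on $\C^N$ which is hypercyclic for $\tau_a$ for every $a\in\C^N\setminus\{0\}$?}
\end{quote}

We solve it affirmatively, in the wider setting of the composition operators $C_\phi f=f\circ\phi$ induced by affine automorphisms $\phi(z)=Az+b$. Bernal-Gonz\'alez \cite{Ber05} showed that such an operator is hypercyclic exactly when $\phi$ has no fixed point. Let $\cS_N$ be the set of affine automorphisms without fixed points for which $A$ is similar to a unitary matrix. It contains all the non-trivial translations.

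In Section 2 we construct an entire function which is frequently hypercyclic for every $C_\phi$, $\phi\in\cS_N$ (Theorem \ref{frequent}). In Section 3 we prove that the operators $\lambda C_\phi$, with $\lambda\neq0$ and $\phi\in\cS_N$, have a residual set of common hypercyclic vectors (Theorem \ref{multiples}). This contains the theorems on translations of \cite{CosSam04,Shk10,Bay16} quoted above. The proofs do not cover the parameter set by small pieces. Instead, the function is prescribed only on cubes centered at lattice points. These cubes can be separated by hyperplanes, and recurrence in a compact group brings every orbit close to their centers. The polynomial convexity of sets arranged along a grid has been exploited before, see \cite{SmiChi91} and the construction of measurable entire functions in \cite{GluWei25}.

In the last section we show that $\cS_N$ is the largest class of affine automorphisms, invariant under conjugation, with a common hypercyclic function. If $\phi\notin\cS_N$, then any given entire function fails to be hypercyclic for almost every affine conjugate of $\phi$ (Theorem \ref{negative}). This happens even when the iterates of $\phi$ grow only polynomially.

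\section{Preliminaries}

In this section we fix the notation and prove an approximation result and a recurrence lemma. The following notion is due to Bayart and Grivaux \cite{BayGri06}.

\begin{definition}\rm
A vector $x\in X$ is {\it frequently hypercyclic} for $T$ if the set $\{n\in\N: T^nx\in V\}$ has positive lower density for every non-empty open set $V\subset X$.
\end{definition}

We write $t_1,\dots,t_{2N}$ for the real and imaginary parts of the coordinates of $\C^N$, and we use the real norm $\|z\|=\max_j|t_j(z)|$. Its closed balls are the cubes $Q(x,r)=\{z:\|z-x\|\le r\}$. The supremum of $|f|$ on a set $K$ is denoted by $\|f\|_K$, and $\Lambda$ is the lattice $(\Z+i\Z)^N$.

We need two classical facts. The first one is the Oka--Weil theorem, and the second one is a special case of Kallin's separation lemma (see \cite{Kal65} and \cite[Chapter 1]{Sto07}).

\begin{theorem}[Oka, Weil, Kallin]\label{OWK}
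Let $K$ and $L$ be polynomially convex compact subsets of $\C^N$.

$a)$ Every function holomorphic near $K$ is a uniform limit of polynomials on $K$.

$b)$ If $K$ and $L$ lie in different components of the complement of a real affine hyperplane, then $K\cup L$ is polynomially convex.
\end{theorem}

For $k\ge1$, let $p_k$ be the smallest integer $p\ge1$ such that $2^p$ does not divide $k$. Thus, for each $p$, the set $\{k:p_k=p\}$ is an infinite arithmetic progression with difference $2^p$. Given radii $0<R_1<R_2<\cdots$ tending to infinity, we define the finite, possibly empty, sets
\begin{equation}\label{centers}
X_k=\{x\in 4p_k\Lambda:\ R_k+3p_k\le\|x\|\le R_{k+1}-p_k\}.
\end{equation}
They are pairwise disjoint. For a fixed $k$, the cubes $Q(0,R_k)$ and $Q(x,p_k)$, $x\in X_k$, are pairwise disjoint and contained in $Q(0,R_{k+1})$.

\begin{lemma}\label{convex}
The set $Q(0,R_k)\cup\bigcup_{x\in X_k}Q(x,p_k)$ is polynomially convex.
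\end{lemma}

\begin{proof}
Put $p=p_k$. We call $Q(0,R_k)$ the central cube, and the other ones lattice cubes. By a wall we mean a hyperplane $\{t_j=c\}$ with $c\in2p+4p\Z$. No wall meets a lattice cube.

We show by induction on the number of cubes that the union of any subfamily is polynomially convex. A single cube is convex. If there are at least two, then by Theorem \ref{OWK} $b)$ it is enough to find a wall which misses all of them and has some of them on each side.

If the subfamily consists of lattice cubes, take any wall passing between two of their centers. Otherwise it contains the central cube and some $Q(x,p)$. Choose $j$ with $|t_j(x)|=\|x\|$, and assume by symmetry that $t_j(x)>0$. Since $t_j(x)-2p\ge R_k+p$, the wall $\{t_j=t_j(x)-2p\}$ misses the central cube and separates it from $Q(x,p)$.
\end{proof}

\begin{proposition}\label{approximation}
Let $k_0\in\N$, $h\in H(\C^N)$ and $\varepsilon>0$. For each $k\ge k_0$ and each $x\in X_k$, let $h_x\in H(\C^N)$ and $\varepsilon_x>0$. Then there is $f\in H(\C^N)$ such that $\|f-h\|_{Q(0,R_{k_0})}<\varepsilon$ and
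$$
\|f-h_x\|_{Q(x,p_k)}<\varepsilon_x\qquad\text{for all } k\ge k_0,\ x\in X_k.
$$
\end{proposition}

\begin{proof}
Choose positive numbers $\theta_k$, $k\ge k_0$, such that $\sum_{j\ge k}\theta_j$ is smaller than $\varepsilon$ and than all the $\varepsilon_x$ with $x\in X_k$. Set $f_{k_0-1}=h$. By Lemma \ref{convex} and Theorem \ref{OWK} $a)$, we may successively pick polynomials $f_k$, $k\ge k_0$, with
$$
\|f_k-f_{k-1}\|_{Q(0,R_k)}<\theta_k\quad\text{and}\quad\|f_k-h_x\|_{Q(x,p_k)}<\theta_k\ \text{ for } x\in X_k.
$$
The sequence $(f_k)$ converges in $H(\C^N)$. Its limit has the required properties, because $Q(x,p_k)\subset Q(0,R_j)$ whenever $x\in X_k$ and $j>k$.
\end{proof}

We now turn to the iterates of the maps in $\cS_N$. Let $\phi(z)=Az+b$ be one of them. Since $A$ is diagonalizable, we have $\C^N=\ker(I-A)\oplus\operatorname{ran}(I-A)$, and we can write $b=a+(I-A)z_0$ with $Aa=a$. We call $a$ the {\it drift} of $\phi$. It is not zero, since otherwise $z_0$ would be a fixed point. By induction,
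\begin{equation}\label{iterates}
\phi^n(z)=z+na+(A^n-I)(z-z_0).
\end{equation}

\begin{lemma}\label{recurrence}
Let $\phi\in\cS_N$ have drift $a$, and let $\omega\in\T$, $p\in\N$ and $\delta>0$. Say that $n\in\N$ is a \emph{return time} if $|\omega^n-1|<\delta$ and there is $x_n\in4p\Lambda$ such that
$$
\|na-x_n\|<\delta\quad\text{and}\quad\|\phi^n(z)-x_n-z\|<\delta\ \text{ for all } z\in Q(0,p).
$$
Then there is $L\in\N$ such that any $L$ consecutive positive integers include a return time.
\end{lemma}

\begin{proof}
Consider the element $\gamma=(A,\omega,a+4p\Lambda)$ of the group $GL_N(\C)\times\T\times(\C^N/4p\Lambda)$. As $A$ is similar to a unitary matrix, the closure $\Gamma$ of $\{\gamma^j:j\in\Z\}$ is a compact group. By \eqref{iterates}, there is an open neighborhood $W$ of the identity of $\Gamma$ such that $n$ is a return time whenever $\gamma^n\in W$.

The sets $\gamma^jW$, $j\in\Z$, cover $\Gamma$, so for some $J$ those with $|j|\le J$ already do. Hence for every integer $m$ there is $j$ with $|j|\le J$ and $\gamma^{m-j}\in W$. We may take $L=2J+1$.
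\end{proof}

Note that $L$ depends on $\phi$, and that it is not locally bounded even among the translations. Our constructions will not require any uniformity.

Finally, fix a sequence $(g_p)_{p\ge1}$ of polynomials in which every polynomial with coefficients in $\mathbb Q+i\mathbb Q$ appears infinitely many times. Every non-empty open subset of $H(\C^N)$ contains one of the sets
$$
V_p=\{h\in H(\C^N):\ \|h-g_p\|_{Q(0,p-1)}<3/p\}.
$$

\begin{lemma}\label{stability}
For each $p$ there is $\delta_p\in(0,1)$ with the following property. Suppose that $u\in H(\C^N)$ satisfies $\|u-g_p\|_{Q(0,p)}<1/p$, that $|c-1|<\delta_p$, and that $\psi$ is an affine map with $\|\psi(z)-z\|<\delta_p$ on $Q(0,p)$. Then $c\,u\circ\psi\in V_p$.
\end{lemma}

\begin{proof}
If $z\in Q(0,p-1)$, then $\psi(z)\in Q(0,p)$, and so
$$
|c\,u(\psi(z))-g_p(z)|\le\frac2p+|c\,g_p(\psi(z))-g_p(z)|.
$$
Since $g_p$ is bounded and uniformly continuous on $Q(0,p)$, the last term is less than $1/p$ when $\delta_p$ is small.
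\end{proof}

\section{Common frequently hypercyclic functions}

In this section we solve the problem stated in the Introduction. The shells between consecutive radii $R_k$ will become wider and wider, so that each $\phi$ eventually has return times in all of them. At the same time they will be thin compared with their radii, so that each $g_p$ is visited with positive frequency.

\begin{theorem}\label{frequent}
There is a dense set of functions $f\in H(\C^N)$ which are frequently hypercyclic for $\omega C_\phi$ for every $\phi\in\cS_N$ and every $\omega\in\T$. In particular, the operators $\tau_a$, $a\in\C^N\setminus\{0\}$, have a common frequently hypercyclic vector.
\end{theorem}

\begin{proof}
Take $R_k=k^2$ in \eqref{centers}. By Proposition \ref{approximation}, applied with $h_x(z)=g_{p_k}(z-x)$ and $\varepsilon_x=1/p_k$, there is a dense set of functions $f$ such that, for all sufficiently large $k$,
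\begin{equation}\label{prescribed}
\|f(x+\cdot)-g_{p_k}\|_{Q(0,p_k)}<\frac1{p_k}\qquad\text{for every } x\in X_k.
\end{equation}
Let $f$ be one of them. Fix $\phi\in\cS_N$ with drift $a$, $\omega\in\T$ and $p\in\N$, and apply Lemma \ref{recurrence} with $\delta=\delta_p$. For each $k$ with $p_k=p$, consider the interval of integers
$$
I_k=\{n\in\N:\ k^2+3p+1\le n\|a\|\le(k+1)^2-p-1\}.
$$
Suppose that $k$ is large and that $n\in I_k$ is a return time. Since $\|na-x_n\|<1$, the point $x_n$ belongs to $X_k$. We have
$$
(\omega C_\phi)^nf=\omega^n\,u\circ\psi,\qquad\text{where } u=f(x_n+\cdot)\ \text{ and }\ \psi=\phi^n-x_n.
$$
Therefore $(\omega C_\phi)^nf\in V_p$, by \eqref{prescribed} and Lemma \ref{stability}.

It remains to count these integers. The intervals $I_k$ are pairwise disjoint, and $I_k$ has at least $(2k-4p-1)/\|a\|-1$ elements. So, for large $k$, it contains at least $k/(L\|a\|)$ return times. Moreover, $I_k\subset[1,M]$ as soon as $k+1\le\sqrt{M\|a\|}$. The indices $k$ under consideration form an arithmetic progression with difference $2^p$, and thus
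$$
\#\{n\le M:\ (\omega C_\phi)^nf\in V_p\}\ \ge\ (1+o(1))\,\frac{1}{L\|a\|}\cdot\frac{M\|a\|}{2^{p+1}}
$$
as $M\to\infty$. The orbit of $f$ visits $V_p$ along a set of lower density at least $2^{-p-1}/L$. Since $p$ is arbitrary, $f$ is frequently hypercyclic for $\omega C_\phi$.
\end{proof}

\section{Common hypercyclic functions for the scalar multiples}

We now allow multiples $\lambda C_\phi$ with $|\lambda|\ne1$. The factor $|\lambda|^n$ has to be compensated by a weight attached to each lattice point. As in the one variable arguments of \cite{CosSam04,Shk10}, the exponential rate of the weight will vary logarithmically with the distance to the origin. In the $k$-th shell it will run from $-k$ to $k$, and it will do so more and more slowly.

\begin{theorem}\label{multiples}
The functions which are hypercyclic for $\lambda C_\phi$ for every $\phi\in\cS_N$ and every $\lambda\in\C\setminus\{0\}$ form a dense $G_\delta$ subset of $H(\C^N)$.
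\end{theorem}

\begin{proof}
We first prove the density. Take $R_1=1$ and $R_{k+1}=e^{2k^2}R_k$ in \eqref{centers}, and define
$$
\beta_k(r)=-k+\frac1k\log\frac r{R_k},\qquad c_x=\exp\big(-\|x\|\,\beta_k(\|x\|)\big)\ \text{ for } x\in X_k.
$$
We apply Proposition \ref{approximation} with $h_x(z)=c_x\,g_{p_k}(z-x)$ and $\varepsilon_x=c_x/p_k$. It gives a dense set of functions $f$ such that, for all sufficiently large $k$,
\begin{equation}\label{weighted}
\|c_x^{-1}f(x+\cdot)-g_{p_k}\|_{Q(0,p_k)}<\frac1{p_k}\qquad\text{for every } x\in X_k.
\end{equation}

Let $f$ be one of them. Fix $\phi\in\cS_N$ with drift $a$, $\lambda\ne0$ and $p\in\N$. Write $\lambda=\omega e^{\kappa\|a\|}$, with $\omega\in\T$ and $\kappa\in\R$. Choose $\delta\in(0,\delta_p)$ so small that
\begin{equation}\label{delta}
|\zeta e^t-1|<\delta_p\qquad\text{whenever } |\zeta-1|<\delta\ \text{ and }\ |t|<(|\kappa|+1)\delta,
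\end{equation}
and apply Lemma \ref{recurrence} with this $\delta$.

From now on $k$ tends to infinity along the progression $p_k=p$. The number $r_k=R_ke^{k(k+\kappa)}$ satisfies $\beta_k(r_k)=\kappa$, and both $r_k-R_k$ and $R_{k+1}-r_k$ tend to infinity. Pick a return time $n$ with
$$
r_k\le n\|a\|\le r_k+L\|a\|,
$$
and put $x=x_n$ and $r=\|x\|$. Then $|r-n\|a\||<\delta$ and $|r-r_k|\le L\|a\|+1$. In particular, $x\in X_k$ if $k$ is large. Also,
$$
\log\big(|\lambda|^nc_x\big)=\kappa n\|a\|-r\beta_k(r)=\kappa\,(n\|a\|-r)-\frac rk\log\frac r{r_k}.
$$
The first term on the right has modulus at most $|\kappa|\delta$. The second one is $O(1/k)$, because $r-r_k$ is bounded and $r_k\to\infty$. So, by \eqref{delta}, we have $|\lambda^nc_x-1|<\delta_p$ for large $k$. Now
$$
(\lambda C_\phi)^nf=\lambda^nc_x\,u\circ\psi,\qquad\text{where } u=c_x^{-1}f(x+\cdot)\ \text{ and }\ \psi=\phi^n-x.
$$
By \eqref{weighted} and Lemma \ref{stability}, this function lies in $V_p$. Hence $f$ is hypercyclic for $\lambda C_\phi$.

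The fact that the set is a $G_\delta$ follows from a standard argument (see \cite[Chapter 7]{BayMat09}). The elements of $\cS_N$ are the maps $z\mapsto PUP^{-1}(z-z_0)+z_0+a$, where $P$ is invertible, $U$ is unitary, $a\ne0$ and $PUP^{-1}a=a$. These parameters form a locally closed subset of a finite dimensional space. Therefore $(\C\setminus\{0\})\times\cS_N$ is a countable union of compact sets $\Theta_j$. Let $(W_i)$ be a countable basis of non-empty open subsets of $H(\C^N)$. The map $(\lambda,\phi,f)\mapsto(\lambda C_\phi)^nf$ is continuous for each $n$. So, by compactness, the set
$$
\{f:\ \text{for every }(\lambda,\phi)\in\Theta_j\text{ there is } n \text{ with }(\lambda C_\phi)^nf\in W_i\}
$$
is open. The common hypercyclic vectors are the intersection of these sets over all $i$ and $j$.
\end{proof}

\section{The non-unitary case}

We finally consider the affine automorphisms whose linear part is not similar to a unitary matrix. Let $G$ be the group of all the affine automorphisms of $\C^N$, and let $m$ be a right Haar measure on $G$.

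\begin{theorem}\label{negative}
Let $\phi\in G\setminus\cS_N$, $\lambda\in\C\setminus\{0\}$ and $f\in H(\C^N)$. Then, for $m$-almost every $g\in G$, the function $f$ is not hypercyclic for $\lambda C_{g\phi g^{-1}}$.
\end{theorem}

The proof consists in showing that the sets of parameters for which the $n$-th iterate lies in a certain open set have summable measures. This strategy goes back to an observation of Borichev on direct sums of shifts, reported in \cite{AbaGor03}. The estimate we need comes from the next lemma. We fix any norm $|\cdot|$ on the space of complex linear forms on $\C^N$, and we denote by $d\eta$ the linear part of an affine function $\eta$.

\begin{lemma}\label{sensitive}
Suppose that $\phi(z)=Az+b$ belongs to $G\setminus\cS_N$ and has no fixed point. Then there are $z_0,w\in\C^N$, a linear form $\xi$, constants $c,\varepsilon>0$, and affine functions $\eta_n:\C^N\to\C$ with uniformly bounded coefficients, such that $\eta_n(\phi^n(z_0))=0$ and
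$$
|\xi'(A^{-n}w)|\cdot|d\eta_n\circ A^n|\ge cn
$$
for all large $n$ and all linear forms $\xi'$ with $|\xi'-\xi|<\varepsilon$.
\end{lemma}

\begin{proof}
Since $b\notin\operatorname{ran}(I-A)$, there is a linear form $\ell$ with $\ell\circ A=\ell$ and $\ell(b)=1$. This is the coordinate in which $\phi$ is a translation, $\ell\circ\phi=\ell+1$, as in \cite[Section 4]{MurPinSav17}. In particular, $1$ is an eigenvalue of $A$.

Note also that, for each eigenvalue $\nu\ne1$ of $A$, there is a non-constant affine function $u_\nu$ with $u_\nu\circ\phi=\nu u_\nu$. Indeed, take a linear form $u\neq0$ with $u\circ A=\nu u$ and let $u_\nu=u+u(b)/(\nu-1)$.

In each of the cases below we select an eigenvector $v$ of $A$. We then take $\xi$ with $\xi(v)=1$, and $\varepsilon$ so small that $|\xi'(v)|\ge1/2$ whenever $|\xi'-\xi|<\varepsilon$.

{\it Case 1: $A$ has an eigenvalue $\mu$ with $|\mu|<1$.} Let $w=v$ be an eigenvector for $\mu$, $z_0=0$ and $\eta_n=\ell/n-1$. Then $\eta_n\circ\phi^n=\ell/n$, and the product to be estimated is at least $|\ell|\,|\mu|^{-n}/(2n)$.

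{\it Case 2: $A$ has an eigenvalue $\nu$ with $|\nu|>1$.} Let $w=v$ be an eigenvector for the eigenvalue $1$. Take $\eta_n=u_\nu$, and let $z_0$ be a zero of $u_\nu$. The product is at least $|du_\nu|\,|\nu|^n/2$.

{\it Case 3: all the eigenvalues of $A$ have modulus one.} As $\phi\notin\cS_N$, the matrix $A$ is not diagonalizable. So $N\ge2$, and there are $\mu\in\T$ and vectors $v\ne0$ and $w$ with $Av=\mu v$ and $Aw=\mu w+v$. From
$$
A^{-n}w=\mu^{-n}w-n\mu^{-n-1}v
$$
we get that $|\xi'(A^{-n}w)|\ge n/4$ for large $n$, uniformly in $\xi'$. It is thus enough to find $z_0$ and $\eta_n$ for which $|d\eta_n\circ A^n|$ stays away from zero.

If $A$ has an eigenvalue $\nu\ne1$, take again $\eta_n=u_\nu$ and a zero $z_0$ of $u_\nu$. Otherwise $A$ is unipotent. Then there is a linear form $u$, not proportional to $\ell$, such that $u\circ A=u+\alpha\ell$ for some $\alpha\in\C$. Adding a multiple of $\ell$ to $u$, we may assume that $u(b)=\alpha/2$. By induction,
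$$
u\circ\phi^n=u+\alpha n\ell+\frac{\alpha n^2}2.
$$
Let $z_0=0$. If $\alpha=0$, take $\eta_n=u$. If $\alpha\ne0$, take $\eta_n=\ell-2u/(\alpha n)$. In this last situation $\eta_n\circ\phi^n=-\ell-2u/(\alpha n)$, which vanishes at $0$ and tends to $-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
If $\phi$ has a fixed point, then so does $g\phi g^{-1}$. The values of the orbit of $f$ at that point form a geometric progression, which is not dense in $\C$. So we assume that $\phi$ has no fixed point, and we use the notation of Lemma \ref{sensitive}. Consider the open sets
$$
E_n=\big\{g\in G:\ |\lambda^n\,d(f\circ g\circ\phi^n)(z_0)-\xi|<\varepsilon\big\}.
$$
If $f$ is hypercyclic for $\lambda C_{g\phi g^{-1}}$, then the sequence $(\lambda^nf\circ g\circ\phi^n)_n$ is dense in $H(\C^N)$, and so $g$ belongs to infinitely many $E_n$. By the Borel--Cantelli lemma, it suffices to prove that
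\begin{equation}\label{summable}
m(E_n\cap K)=O(n^{-2})\qquad\text{for every compact set } K\subset G.
\end{equation}

Fix a large $n$, and define the affine maps
$$
h_s(z)=z+s\,\eta_n(z)\,w,\qquad s\in\C.
$$
They fix the point $\phi^n(z_0)$. If $\gamma=d\eta_n(w)$, then the linear part of $h_s$ has determinant $1+s\gamma$, and $h_sh_t=h_{s+t+st\gamma}$. Since the coefficients of the functions $\eta_n$ are bounded, there are $s_0>0$ and a compact set $K'\subset G$, both independent of $n$, such that $|s\gamma|\le1/2$ and $h_s\in K'$ for $|s|\le s_0$.

Suppose that $g$ and $gh_\sigma$ both lie in $E_n$, and put $\xi'=\lambda^n\,d(f\circ g\circ\phi^n)(z_0)$. As $h_\sigma$ fixes $\phi^n(z_0)$, the chain rule gives
$$
\lambda^n\,d(f\circ g\circ h_\sigma\circ\phi^n)(z_0)=\xi'+\sigma\,\xi'(A^{-n}w)\;d\eta_n\circ A^n.
$$
This form and $\xi'$ are both within $\varepsilon$ of $\xi$. Hence Lemma \ref{sensitive} yields $|\sigma|\le2\varepsilon/(cn)$.

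For $|s|,|t|\le s_0$ we have $h_th_s^{-1}=h_\sigma$, with $\sigma=(t-s)/(1+s\gamma)$. It follows that the sets $E_nh_s$ and $E_nh_t$ are disjoint when $|t-s|>3\varepsilon/(cn)$. The disk $|s|\le s_0$ contains at least $c'n^2$ points with mutual distances greater than $3\varepsilon/(cn)$, where $c'>0$ does not depend on $n$. The corresponding sets $(E_n\cap K)h_s$ are pairwise disjoint, have the same measure as $E_n\cap K$, and lie in the compact set $KK'$. Thus $c'n^2\,m(E_n\cap K)\le m(KK')$, which proves \eqref{summable}.
\end{proof}

Since $\cS_N$ is invariant under conjugation in $G$, Theorems \ref{frequent}, \ref{multiples} and \ref{negative} give the following characterization.

\begin{corollary}
Let $\mathcal F$ be a set of affine automorphisms of $\C^N$ which is invariant under affine conjugation. The following are equivalent.

$a)$ The operators $C_\phi$, $\phi\in\mathcal F$, have a common hypercyclic vector.

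$b)$ The operators $C_\phi$, $\phi\in\mathcal F$, have a common frequently hypercyclic vector.

$c)$ The operators $\lambda C_\phi$, $\lambda\ne0$, $\phi\in\mathcal F$, have a residual set of common hypercyclic vectors.

$d)$ $\mathcal F\subset\cS_N$.
\end{corollary}

Together with the theorem of Bernal-Gonz\'alez, this leaves three possible behaviors for $\phi(z)=Az+b$.

\bigskip

\begin{center}
\small
\begin{tabular}{l|c|c|c}
 & $\phi$ has a & no fixed point, & no fixed point, \\
 & fixed point & $\phi\notin\cS_N$ & $\phi\in\cS_N$ \\ \hline
$C_\phi$ is hypercyclic & No & Yes & Yes \\ \hline
Common vector for the conjugates & No & No & Yes \\
\end{tabular}
\end{center}

\bigskip

\begin{remark}\rm
The middle column is empty when $N=1$. For $N=2$ it already contains the unipotent map $\phi(z_1,z_2)=(z_1+1,z_2+z_1)$, whose $n$-th iterate has coefficients of size $O(n^2)$.
\end{remark}

\begin{thebibliography}{99}

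\bibitem{AbaGor03} E. Abakumov and J. Gordon, \emph{Common hypercyclic vectors for multiples of backward shift}, J. Funct. Anal. \textbf{200} (2003), 494--504.

\bibitem{Bay16} F. Bayart, \emph{Common hypercyclic vectors for high-dimensional families of operators}, Int. Math. Res. Not. IMRN (2016), 6512--6552.

\bibitem{BayGri06} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{BayMat09} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{Ber05} L. Bernal-Gonz\'alez, \emph{Universal entire functions for affine endomorphisms of $\C^N$}, J. Math. Anal. Appl. \textbf{305} (2005), 690--697.

\bibitem{Bir29} G. D. Birkhoff, \emph{D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres}, C. R. Acad. Sci. Paris \textbf{189} (1929), 473--475.

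\bibitem{ConMulPer07} J. A. Conejero, V. M\"uller and A. Peris, \emph{Hypercyclic behaviour of operators in a hypercyclic $C_0$-semigroup}, J. Funct. Anal. \textbf{244} (2007), 342--348.

\bibitem{CosSam04} G. Costakis and M. Sambarino, \emph{Genericity of wild holomorphic functions and common hypercyclic vectors}, Adv. Math. \textbf{182} (2004), 278--306.

\bibitem{GluWei25} A. Gl\"ucksam and B. Weiss, \emph{Measurable entire functions II}, preprint, 2025.

\bibitem{Kal65} E. Kallin, \emph{Polynomial convexity: the three spheres problem}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 301--304.

\bibitem{MurPinSav17} S. Muro, D. Pinasco and M. Savransky, \emph{Hypercyclic behavior of some non-convolution operators on $H(\C^N)$}, arXiv:1505.04731.

\bibitem{Shk10} S. Shkarin, \emph{Remarks on common hypercyclic vectors}, J. Funct. Anal. \textbf{258} (2010), 132--160.

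\bibitem{SmiChi91} M. M. Smirnov and E. M. Chirka, \emph{Polynomial convexity of some sets in $\C^n$}, Math. Notes \textbf{50} (1991).

\bibitem{Sto07} E. L. Stout, \emph{Polynomial convexity}, Progress in Mathematics 261, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
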